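\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\Esf}{\mathsf{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dist}[1]{\langle #1\rangle}
\newcommand{\sumprim}{\sideset{}{^*}\sum_{\chi \bmod r}}

\begin{document}

\title[Lattice points and sparse moduli]{Lattice points, additive energy
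and the large sieve with sparse moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~C.~Baker, M.~Munsch and I.~E.~Shparlinski (2022) bounded the large sieve
constant of a sparse sequence of moduli in terms of two additive energies.
We derive their inequality in a few lines from Pick's theorem. The proof
applies to any set of moduli, gives an absolute constant, and shows that
the symmetric energy can be omitted. The same tools lead to a short proof of
their Bombieri--Vinogradov theorem for the moduli $\fl{j^\alpha}$, without
zero-density or large value estimates. The resulting level of distribution
is higher, and equals $1/2$ for $1<\alpha\le 21/13$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General set-up}
The classical large sieve depends only on the least distance between the
points at which a trigonometric polynomial is sampled. For fractions with
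denominators in a thin set this is wasteful. One would like a bound which
reflects the size and the structure of the set, in particular for the study
of primes in progressions~\cite{BaZha,Bak1,Bak2,Bak3}.

Put $\e(z)=\exp(2\pi i z)$. For a finite set $\cM\subseteq\N$ and complex
numbers $\ba=\{a_n\}$, $M<n\le M+N$, let $\|\ba\|^2=\sum_n|a_n|^2$ and
$$
\fS(\ba,\cM;M,N)=\sum_{q\in\cM}\ \sum_{\substack{a=1\\ \gcd(a,q)=1}}^{q}
\left|\sum_{n=M+1}^{M+N}a_n\e(an/q)\right|^2 .
$$
The additive structure of $\cM$ is measured by the numbers
$$
\Esf^+_h(\cM)=\#\{(q_1,q_2,q_3,q_4)\in\cM^4:~q_1+q_2-q_3-q_4=h\},
$$
through the \emph{symmetric energy} $\Esf^+(\cM)=\Esf^+_0(\cM)$ and the
\emph{asymmetric energy} $\Esf^+_\star(\cM)=\max_{h\ne0}\Esf^+_h(\cM)$.

\subsection{Previous results}
Zhao~\cite{Zhao} studied power moduli, and Baier~\cite{Baier} treated sparse
sets which are well distributed in residue classes. Additive energy was
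brought into the subject by Baker, Munsch and Shparlinski. Let
$\bmm_Q=\{m_1,\ldots,m_Q\}$ consist of the first $Q$ terms of a sequence of
distinct positive integers, and suppose that for some fixed $\alpha>0$,
\begin{equation}\label{eq:growth}
m_j=j^{\alpha+o(1)}\qquad\text{and}\qquad Q^\alpha\le N\le Q^{2\alpha}.
\end{equation}
Their main theorem~\cite[Theorem~1.1]{BMS} asserts that
\begin{equation}\label{eq:BMS}
\begin{split}
&\fS(\ba,\bmm_Q;M,N)\\
&\qquad\le\left(N\Esf^+(\bmm_Q)^{1/4}
+N^{3/4}Q^{\alpha/2}\Esf^+_\star(\bmm_Q)^{1/4}\right)Q^{o(1)}\|\ba\|^2 .
\end{split}
\end{equation}
Related counts of sums and differences of moduli have since been used by
Baier and Lynch~\cite{BaLy} for powers, and by Baier, Corrigan, Lynch and
Zhao~\cite{BCLZ} for polynomials.

\subsection{New results}
We prove a stronger form of~\eqref{eq:BMS}, in which nothing is assumed
about the growth of the moduli.

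\begin{theorem}\label{thm:energy}
For any positive integers $X\le N$ and any set
$\cM\subseteq\{1,\ldots,X\}$ we have
$$
\fS(\ba,\cM;M,N)\ll
\left(N+N^{3/4}X^{1/2}\Esf^+_\star(\cM)^{1/4}\right)\|\ba\|^2,
$$
with an absolute implied constant.
\end{theorem}

\begin{cor}\label{cor:BMS}
Under the conditions~\eqref{eq:growth}, the bound~\eqref{eq:BMS} holds, even
with $\Esf^+(\bmm_Q)$ replaced by $1$.
\end{cor}

The complete proof is in Sections~\ref{sec:prep} and~\ref{sec:LS}. It quotes
only Parseval's identity and Pick's theorem.

\subsection{Comparison with previous results}
The proof in~\cite{BMS} divides the moduli into dyadic blocks, splits the
fractions of a block into well-spaced sets, and applies the classical large
sieve to each set. The fractions near a given one are counted through a
congruence modulo its denominator. Four solutions of the congruence are
combined, and the result is lifted back to a family of equations. The lifting
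is efficient because the moduli in a block have comparable size, which is
where the growth condition is needed. In~\cite{BCLZ} pairs of denominators
are counted in a similar way, working modulo the largest one.

From~\cite{BMS} we keep the idea of counting quadruples of nearby fractions,
which is traced there to~\cite{CGOS} and related work. However, we regard
$a/q$ as the lattice point $(q,a)$. All the combinations of four such points
then lie in one parallelogram, and its area bounds their number. The area
depends only on $X$ and $N$, so the dyadic blocks, the congruences and the
lifting disappear. The well-spaced sets are avoided by
Gallagher's familiar argument~\cite{Gal}. The symmetric energy is not needed
because at most half of the quadruples can have $h=0$.

\subsection{Applications to primes in progressions with Piatetski-Shapiro
moduli}
For $\alpha>1$ put $\cS_\alpha(R)=\{\fl{j^\alpha}:~j\in\N\}\cap[R,2R]$, and
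let
$$
E(x,q)=\max_{\gcd(a,q)=1}\Biggl|
\sum_{\substack{n\le x\\ n\equiv a \bmod q}}\Lambda(n)
-\frac{x}{\varphi(q)}\Biggr|,\qquad \cL=\log x ,
$$
where $\Lambda$ and $\varphi$ are the functions of von Mangoldt and Euler.
The longest argument in~\cite{BMS} is devoted to a Bombieri--Vinogradov
theorem for these moduli. This too has a short proof.

\begin{theorem}\label{thm:BV}
Fix $1<\alpha<3$, $A>0$ and
$$
0<\vartheta<\varTheta(\alpha)=
\min\left\{\frac12,\ \frac{18\alpha}{49\alpha-21}\right\}.
$$
If $R=x^\vartheta$ and $x$ is sufficiently large, then
$$
\sum_{q\in\cS_\alpha(R)}E(x,q)\le\frac{x\,\#\cS_\alpha(R)}{R\cL^A}.
$$
\end{theorem}

In~\cite[Theorem~1.6]{BMS} this is stated for $1<\alpha<9/4$ and
$\vartheta<\varPhi(\alpha)$, where
$$
\varPhi(\alpha)=
\begin{cases}
3\alpha/(10\alpha-4), & 1<\alpha<26/23,\\
13/28, & 26/23\le\alpha<2,\\
\min\{13\alpha/(34\alpha-12),\,7\alpha/(20\alpha-10)\}, & 2\le\alpha<9/4.
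\end{cases}
$$
We have $\varTheta(\alpha)>\varPhi(\alpha)$ throughout. Indeed,
$\varTheta(\alpha)=1/2$ for $\alpha\le21/13$, next
$\varTheta(\alpha)\ge36/77>13/28$ for $\alpha\le2$, and finally
$\varTheta(\alpha)>13\alpha/(34\alpha-12)$ for $2\le\alpha<57/25$.
Baker's level $9/20$ from~\cite{Bak2} is exceeded for $\alpha<7/3$. For the
single value $\alpha=2$, Baker~\cite{Bak3} has the better level $1/2$.

\begin{cor}\label{cor:div}
For $\alpha$ and $\vartheta$ as in Theorem~\ref{thm:BV}, infinitely many
primes $p$ are such that $p-1$ has a divisor $\fl{j^\alpha}\ge p^\vartheta$.
\end{cor}

As in~\cite{Bak1,Bak3,BMS}, we decompose $\Lambda$, arrange the factors in
two groups, and apply the Cauchy inequality. In contrast with~\cite{BMS}, we
need no exceptional set of moduli, no Riesz means, and no large value or
fourth moment estimates, and we do not use the level $9/20$ as an input.
The main new point is Lemma~\ref{lem:smooth}. It shows that when one variable
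is smooth, it suffices that \emph{most} short intervals contain few
fractions, and this is true for every set of moduli. A mean square statement
of this kind for power denominators is due to Kerr~\cite{Kerr}.

\section{Preparations}\label{sec:prep}

\subsection{Notation and conventions}
The symbols $O$, $\ll$, $\asymp$ have their usual meaning. Implied constants
are absolute in Sections~\ref{sec:prep} and~\ref{sec:LS}, and afterwards may
depend on $\alpha$, $\vartheta$ and $A$. We write $\dist{\xi}$ for the
distance from $\xi$ to $\Z$, and use the bound $\tau(n)\le n^{o(1)}$ for the
divisor function freely.

Translating $n$ does not change the absolute value of an exponential sum, so
we take $M=0$ and put
$$
S(\xi)=\sum_{n=1}^Na_n\e(n\xi),\qquad
I_i=\left[\frac iN,\frac{i+1}N\right)\quad(0\le i<N).
$$

\subsection{Exponential sums at clustered points}
The first lemma is standard, and the proof is that of Gallagher~\cite{Gal}.

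\begin{lemma}\label{lem:cluster}
Let $\cF$ be a family of points of $[0,1)$, with repetitions allowed. If each
$I_i$ contains at most $T$ of them, then
$$
\sum_{\xi\in\cF}|S(\xi)|^2\le(1+4\pi)NT\|\ba\|^2 .
$$
\end{lemma}

\begin{proof}
For $\xi\in I_i$, the value $|S(\xi)|^2$ is at most the mean of $|S|^2$ on
$I_i$ plus its variation there, hence at most
$\int_{I_i}(N|S|^2+2|SS'|)$. Sum over $\xi$ and apply the Cauchy inequality,
noting that $\int_0^1|S|^2=\|\ba\|^2$ and
$\int_0^1|S'|^2\le(2\pi N)^2\|\ba\|^2$.
\end{proof}

\subsection{Lattice points in parallelograms}
For $\xi\in\R$ and $U,\delta>0$ let
$$
\Gamma(\xi;U,\delta)=\{(u,v)\in\Z^2:~|u|\le U,\ |v-u\xi|\le\delta\}.
$$
The second lemma is a planar case of a classical inequality of Blichfeldt.

\begin{lemma}\label{lem:Pick}
The set $\Gamma(\xi;U,\delta)$ either lies on a line through the origin or has
at most $12U\delta$ elements.
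\end{lemma}

\begin{proof}
The set is symmetric about the origin. If it contains two independent
vectors, then its convex hull is a lattice polygon whose area $V$ satisfies
$2\le V\le4U\delta$. By Pick's theorem $V=i+b/2-1$, where $i$ and $b$ count
the interior and boundary lattice points. Thus $i+b\le2V+2\le3V$.
\end{proof}

\section{Proofs of large sieve bounds}\label{sec:LS}

\subsection{Proof of Theorem~\ref{thm:energy}}
Suppose that $I_i$ contains $T\ge2$ reduced fractions $a/q$ with $q\in\cM$.
Their denominators are distinct, since $N\ge X$. Each point
$\mathbf p=(q,a)$ satisfies
$$
0<q\le X,\qquad 0\le a-qi/N<X/N .
$$
Hence $\Gamma(i/N;2X,2X/N)$ contains these $T$ points and all their
combinations $\mathbf p_1+\mathbf p_2-\mathbf p_3-\mathbf p_4$. The points
have different slopes, so by Lemma~\ref{lem:Pick} the first coordinate
$q_1+q_2-q_3-q_4$ takes at most $48X^2/N$ values. It vanishes for at most
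$T^3$ of the $T^4$ quadruples, and takes any other value at most
$\Esf^+_\star(\cM)$ times. Therefore
$$
T^4/2\le T^4-T^3\le48X^2N^{-1}\Esf^+_\star(\cM).
$$
So every $I_i$ contains $O(1+N^{-1/4}X^{1/2}\Esf^+_\star(\cM)^{1/4})$ of the
fractions, and Lemma~\ref{lem:cluster} gives the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:BMS}}
We have $X=\max\bmm_Q\le Q^{\alpha+o(1)}$. Append zeros to $\ba$ and apply
Theorem~\ref{thm:energy} with $\max\{N,X\}\le NQ^{o(1)}$ in place of $N$.
\qed

\section{Some large sieve estimates for Piatetski-Shapiro sequences}
\label{sec:PS}

\subsection{Preliminaries}
From now on $\alpha$, $\vartheta$ and $R$ are as in Theorem~\ref{thm:BV}, and
$$
\cS=\cS_\alpha(R),\qquad Q=R^{1/\alpha}\asymp\#\cS,\qquad Y=x^{1/6}.
$$
Let $\cF$ be the family of those fractions $a/q$, with $q\in\cS$ and
$0\le a<q$, whose denominator in lowest terms exceeds $Y$. It is indexed by
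the pairs $(q,a)$, so repetitions may occur. In this section we assume that
$4R\le N\le x$ and $|a_n|\le1$, and look for $\eta$ such that
\begin{equation}\label{eq:eta}
\sum_{\xi\in\cF}|S(\xi)|^2\le\eta\,QN^2x^{o(1)} .
\end{equation}
We may suppose that $Y<2R$, as otherwise $\cF$ is empty.

Let $T_i$ be the number of members of $\cF$ in $I_i$. Each $q$ contributes at
most one of them, so for every $\xi\in I_i$,
\begin{equation}\label{eq:Ti}
T_i\le\#\{q\in\cS:~\dist{q\xi}\le2R/N\}.
\end{equation}
We detect such conditions with the Fej\'er kernel
$$
F_H(y)=\Biggl|\frac1H\sum_{h=1}^H\e(hy)\Biggr|^2
=\frac1H\sum_{|h|<H}\left(1-\frac{|h|}H\right)\e(hy),
$$
which satisfies $F_H(y)\ge4/\pi^2>1/3$ when $\dist y\le1/(2H)$.

\subsection{Distribution of fractional parts}
We use the three basic derivative tests, see~\cite[Theorem~2.1]{GrKol}
and~\cite[Theorems~5.9 and~5.11]{Tit}. For a smooth real function $f$ on an
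interval of length $O(Q)$, the sum over the integers of the interval obeys
$$
\sum_j\e(f(j))\ll
\begin{cases}
\lambda^{-1}, & f' \text{ monotonic},\ \lambda\le|f'|\le1/2,\\
Q\lambda^{1/2}+\lambda^{-1/2}, & |f''|\asymp\lambda,\\
Q\lambda^{1/6}+Q^{1/2}\lambda^{-1/6}, & |f'''|\asymp\lambda.
\end{cases}
$$

\begin{lemma}\label{lem:frac}
Let $\alpha\ne2$, and let $\xi$ be a rational number with denominator
$r\le2R$ in lowest terms. For any positive integer $H\le r$,
$$
\#\{q\in\cS:~\dist{q\xi}\le1/(2H)\}\ll Q\cL/H+R^{1/6}Q^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $W(\beta)=\sum_j\e(\beta j^\alpha)$, where $j$ runs over the integers with
$\fl{j^\alpha}\in\cS$. For $0<\beta\le1/2$ and $k=1,2,3$, the $k$th derivative
of the phase has order $ZQ^{-k}$, where $Z=\beta R$. Apply the first test if
$Z\le cQ$, with a small constant $c>0$, the second if $cQ<Z\le Q^{3/2}$, and
the third otherwise. The first gives $O(Q/Z)$ and the other two give
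$O(Z^{1/6}Q^{1/2})$. Thus
\begin{equation}\label{eq:W}
W(\beta)\ll Q/(\beta R)+R^{1/6}Q^{1/2}.
\end{equation}

The function $\phi(y)=(2\sin(\pi y/2)/(\pi y))^2$ exceeds $1/3$ on $[-1,1]$
and has Fourier transform $\widehat\phi(\beta)=\max\{2-4|\beta|,0\}$. By
Poisson summation,
$$
\sum_{m\in\Z}\phi(m-y)\e(\beta m)=\widehat\phi(\beta)\e(\beta y)
\qquad(|\beta|\le1/2).
$$
So the number in question is at most
$$
9\sum_j\sum_{m\in\Z}\phi(m-j^\alpha)F_H(m\xi)
\ll\frac QH+\frac1H\sum_{0<h<H}|W(\dist{h\xi})| .
$$
It remains to use~\eqref{eq:W} and $\sum_{0<h<r}\dist{h\xi}^{-1}\ll R\cL$.
\end{proof}

\subsection{Arbitrary coefficients}

\begin{lemma}\label{lem:general}
The bound~\eqref{eq:eta} holds with
$$
\eta=\begin{cases}
R/N+1/Y+R^{1/6}Q^{-1/2}, & \alpha\ne2,\\
(R/N+1/Y)^{1/2}, & \alpha=2.
\end{cases}
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cluster} it is enough to show that
$T_i\le\eta Qx^{o(1)}$ whenever $T_i\ge1$. For $\alpha\ne2$, take a member
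$\xi$ of $\cF$ in~\eqref{eq:Ti} and apply Lemma~\ref{lem:frac} with
$H=\fl{\min\{N/(4R),Y\}}$.

For $\alpha=2$ we argue as in Section~\ref{sec:LS}. The $T_i$ points $(q,a)$
and their differences lie in $\Gamma(i/N;2R,2R/N)$. By Lemma~\ref{lem:Pick},
this set either has $O(R^2/N)$ elements, or lies on a line through the origin.
In the latter case the slope has denominator greater than $Y$, so there are
$O(R/Y)$ elements. An integer $h\ne0$ is a difference of two squares in at
most $\tau(|h|)$ ways. Hence $T_i(T_i-1)\le(R/N+1/Y)Rx^{o(1)}$. Since
$R=Q^2$ and $Y<2R$, the claim follows.
\end{proof}

\subsection{Coefficients with a smooth factor}

\begin{lemma}\label{lem:smooth}
Suppose that $N=KP$ with $K,P\in\N$, and that
\begin{equation}\label{eq:typeI}
|S(\xi)|\le\sum_{k=1}^K\min\{P,\dist{k\xi}^{-1}\}\qquad(\xi\in\R).
\end{equation}
Then~\eqref{eq:eta} holds with $\eta=R/N+1/Y+(R/Q)^{1/2}/P$.
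\end{lemma}

\begin{proof}
We start with a form of Vinogradov's estimate for~\eqref{eq:typeI}. Sorting
the values $\dist{k\xi}$ dyadically, we find $\delta\ge1/P$, depending on
$\xi$, with
$$
S(\xi)\ll\cL\delta^{-1}\#\{1\le k\le K:~\dist{k\xi}\le\delta\}.
$$
By Lemma~\ref{lem:Pick}, either $S(\xi)\ll K\cL$, or $\Gamma(\xi;K,\delta)$
consists of integer multiples of one lattice point $(s,b)$ with $1\le s\le K$.
In the second case the last count is at most
$\min\{K/s,\delta/\dist{s\xi}\}$, and so
\begin{equation}\label{eq:major}
S(\xi)\ll\cL\min\{N/s,\dist{s\xi}^{-1}\}.
\end{equation}

The square of this minimum is at most $N/(s\dist{s\xi})$ if $s\xi\notin\Z$.
Otherwise it is at most $N^2/r^2$, where $r$ is the denominator of $\xi$ in
lowest terms. For each $q\in\cS$ we have
$$
\sum_{s\le K}\frac Ns\sum_{\substack{0\le a<q\\ q\nmid as}}
\frac1{\dist{as/q}}
+\sum_{\substack{r\mid q\\ r>Y}}\varphi(r)\frac{N^2}{r^2}
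\ll NR\cL^2+\frac{\tau(q)N^2}{Y},
$$
the sum over $a$ being $O(q\cL)$ whatever the value of $\gcd(s,q)$. Thus the
members of $\cF$ in the second case are covered by the terms $R/N+1/Y$
of~$\eta$.

Next we show that few members of $\cF$ lie in crowded intervals. Put
$$
H=\fl{N/(4R)},\qquad G(\xi)=\sum_{q\in\cS}F_H(q\xi).
$$
The mean of $G$ is $G_0=\#\cS/H$. Its Fourier coefficient at $n\ne0$ lies
between $0$ and $\tau(|n|)/H$, and vanishes for $|n|>N$. The sum of all the
coefficients is $G(0)=\#\cS$. By Parseval's identity,
$$
\int_0^1(G-G_0)^2\le QH^{-1}x^{o(1)} .
$$
Let $T\ge6G_0$. By~\eqref{eq:Ti} we have $T_i\le3G$ on $I_i$. If $T_i>T$,
this gives $T_i\le6(G-G_0)$ on $I_i$. Therefore
$$
\sum_{i:\,T_i>T}T_i\le\frac1T\sum_{i:\,T_i>T}T_i^2
\le\frac{36N}T\int_0^1(G-G_0)^2\le\frac{QR}Tx^{o(1)} .
$$

For the remaining members of $\cF$, use $S(\xi)\ll K\cL$ in the intervals with
$T_i>T$, and Lemma~\ref{lem:cluster} in the others. Their contribution is at
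most $(K^2QR/T+N^2T)x^{o(1)}$. The choice $T=6G_0+(QR)^{1/2}/P$ completes the
proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:BV}}

\subsection{Preliminaries}
An asterisk restricts a sum to primitive characters. Put
$\psi^*(\chi)=\max_{y\le x}|\sum_{n\le y}\Lambda(n)\chi(n)|$. We quote three
facts from the textbook proof of the Bombieri--Vinogradov theorem,
see~\cite[Chapters~22, 27 and~28]{Dav}. The Siegel--Walfisz theorem gives,
for fixed $B$ and non-principal $\chi$ of modulus at most $\cL^B$,
\begin{equation}\label{eq:SW}
\psi^*(\chi)\ll x\exp(-c\sqrt{\cL}),\qquad c=c(B)>0 .
\end{equation}
Gauss sums give
\begin{equation}\label{eq:Gauss}
\sumprim\Biggl|\sum_{n=1}^Na_n\chi(n)\Biggr|^2
\le\sum_{\substack{0\le b<r\\ \gcd(b,r)=1}}|S(b/r)|^2 .
\end{equation}
Vaughan's mean value theorem gives
\begin{equation}\label{eq:Vaughan}
\sum_{r\le Y}\ \sumprim\psi^*(\chi)
\ll(x+x^{5/6}Y+x^{1/2}Y^2)\cL^4\ll x\cL^4 .
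\end{equation}

Let $\Delta=\cL^{-A-2}$. Choose a smooth function $w$ which vanishes outside
$[\Delta x,x]$, equals $1$ on $[2\Delta x,(1-\Delta)x]$, is monotonic on the
two remaining intervals, and is such that $u\mapsto w(e^u)$ has third
derivative $O(\Delta^{-3})$. Fourier inversion in $u$ yields
\begin{equation}\label{eq:Mellin}
w(n)=\int_\R g(t)n^{it}\,dt,\qquad g(t)\ll\cL\Delta^{-3}(1+|t|)^{-3}.
\end{equation}
Put $\psi_w(\chi)=\sum_n\Lambda(n)w(n)\chi(n)$, so that
$|\psi_w(\chi)|\le2\psi^*(\chi)$.

For $q\in\cS$, inserting the weight $w$ changes $E(x,q)$ by
$O(\Delta x\cL/R)$. Expand the progression in characters, and replace each
character by the primitive one inducing it, at a cost of $O(\cL^2)$. We have
$\sum_n\Lambda(n)w(n)=x+O(\Delta x)$ by the prime number theorem, and
$\varphi(q)\gg R/\cL$. Hence
$$
E(x,q)\ll\frac{\cL}{R}\Biggl(\Delta x+
\sum_{\substack{r\mid q\\ r>1}}\ \sumprim|\psi_w(\chi)|\Biggr),
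$$
and it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{q\in\cS}\sum_{\substack{r\mid q\\ r>1}}\ \sumprim|\psi_w(\chi)|
\ll\Delta Qx .
\end{equation}

\subsection{Small conductors}
Let $B=2A+12$. The terms with $r\le\cL^B$ are acceptable by~\eqref{eq:SW}.
Any $r>\cL^B$ divides only $O(Q\cL^{-B/2})$ elements of $\cS$. For
$\alpha\ne2$ this follows from Lemma~\ref{lem:frac} with $\xi=1/r$ and $H=r$
(the case $r>2R$ being void). For $\alpha=2$ it holds because the $j$ with
$r\mid j^2$ are the multiples of an integer which is at least $r^{1/2}$.
By~\eqref{eq:Vaughan}, the terms with $\cL^B<r\le Y$ therefore contribute
$O(Qx\cL^{4-B/2})=O(\Delta Qx)$.

\subsection{Application of Heath-Brown's decomposition}
For $r>Y$ we save a power of $x$. Let $\mu_0$ be the M\"obius function
restricted to $[1,x^{1/7}]$. Heath-Brown's identity~\cite{HB} states that on
$[1,x]$,
$$
\Lambda=\sum_{j=1}^7(-1)^{j-1}\binom7j\,\mu_0^{*j}*1^{*(j-1)}*\log ,
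$$
where $*$ is Dirichlet convolution. Split each variable dyadically, discard
the pieces which miss the support of $w$, and apply~\eqref{eq:Mellin}. This
expresses $\psi_w(\chi)$ as a combination, with bounded coefficients, of
$O(\cL^{14})$ integrals
$$
\int_\R g(t)\prod_{k}D_k(\chi)\,dt,\qquad
D_k(\chi)=\sum_{N_k/2<n\le N_k}f_k(n)n^{it}\chi(n).
$$
There are at most $14$ factors, each $N_k\ge1$ is a power of $2$, and
$X=\prod_kN_k=x^{1+o(1)}$. Each $f_k$ is $\mu_0$, $1$ or $\log$, and
$f_k\ne\mu_0$ if $N_k>2x^{1/7}$.

Call a quantity \emph{small} if it is $O(x^{-c})$ for some
$c=c(\alpha,\vartheta)>0$. By the decay of $g$, the bound~\eqref{eq:goal}
follows once we show that
$$
\Sigma=\frac1{(1+|t|)Qx}\sum_{q\in\cS}\sum_{\substack{r\mid q\\ r>Y}}\
\sumprim\prod_k|D_k(\chi)|
$$
is small, uniformly in $t$.

Let $N=\prod_{k\in\cI}N_k$ be the least subproduct with $N\ge X^{1/2}$, where
indices with $N_k=1$ are left out of $\cI$. Put $M=X/N$ and $\nu=\#\cI$. For
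$k\in\cI$, minimality gives $N/N_k<X^{1/2}$. So the complementary subproduct
$MN_k$ exceeds $X^{1/2}$, and minimality now gives $MN_k\ge N$. Multiplying
over $k\in\cI$, we obtain $M^\nu N\ge N^\nu$, that is,
\begin{equation}\label{eq:N}
X^{1/2}\le N\le X^{\nu/(2\nu-1)} .
\end{equation}

Write $\prod_{k\in\cI}D_k(\chi)=C\sum_{n\le N}a_n\chi(n)$, with a factor
$C=(1+|t|)x^{o(1)}$ large enough to make $|a_n|\le1$. The product of the other
$D_k$ has coefficients $b_m$, $m\le M$, with $|b_m|\le x^{o(1)}$. By
orthogonality and the Cauchy inequality,
$$
\sum_{0\le a<q}\Biggl|\sum_{m\le M}b_m\e(am/q)\Biggr|^2\le(q+M)Mx^{o(1)} .
$$
Separate the two products in $\Sigma$ by the Cauchy inequality, and
apply~\eqref{eq:Gauss} to each. The reduced fractions $b/r$ with $r\mid q$ and
$r>Y$, for $q\in\cS$, form exactly the family $\cF$. Hence, whenever the
$a_n$ satisfy~\eqref{eq:eta},
\begin{equation}\label{eq:Sigma}
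\Sigma^2\le\frac{Q(R+M)M\cdot\eta QN^2}{Q^2x^2}\,x^{o(1)}
=\eta\,(1+R/M)\,x^{o(1)} .
\end{equation}

\subsection{Conclusion of the proof of Theorem~\ref{thm:BV}}
The hypothesis $\vartheta<\varTheta(\alpha)$ says precisely that
\begin{equation}\label{eq:hyp}
Rx^{-1/2}\quad\text{and}\quad R^{7/6}Q^{-1/2}x^{-3/7}\quad\text{are small.}
\end{equation}
In particular $N\ge4R$. By~\eqref{eq:Sigma}, we have to check that each term
of $\eta$ is small after multiplication by $1+R/M$. For the term $R/N$ this is
always so, since the product is $R/N+R^2/X$.

\medskip\noindent\textbf{Case 1:} $\nu\ge4$.
Here $M\ge X^{3/7}$ by~\eqref{eq:N}, and we use Lemma~\ref{lem:general}. As
$1+R/M\le x^{1/14+o(1)}$, both $Y^{-1}$ and $Y^{-1/2}=x^{-1/12}$ are
acceptable. So is $R^{1/6}Q^{-1/2}$, by~\eqref{eq:hyp} and because $\alpha<3$.
If $\alpha=2$, then $R\le x^{36/77}$, and the term $(R/N)^{1/2}$ is acceptable
because
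$$
(R/N)^{1/2}R/M=R^{3/2}(XM)^{-1/2}\le x^{54/77-5/7+o(1)}=x^{-1/77+o(1)} .
$$

\medskip\noindent\textbf{Case 2:} $\nu\le3$.
Let $P=\max_{k\in\cI}N_k$ and $K=N/P$. By~\eqref{eq:N},
$$
P\ge N^{1/\nu}\ge X^{1/6},\qquad K\le X^{(\nu-1)/(2\nu-1)}\le X^{2/5}.
$$
Since $P>2x^{1/7}$, the factor of length $P$ has coefficients $n^{it}$ or
$n^{it}\log n$. Their size and total variation are $O((1+|t|)\cL)$. Partial
summation in this variable gives~\eqref{eq:typeI}, for a suitable
$C=(1+|t|)x^{o(1)}$.

If $\nu=1$, then $K=1$ and $\sum_{0<a<q}|S(a/q)|^2\ll q^2\ll RN$, so we can
take $\eta=R/N$. If $\nu=2$ or $3$, then $M\ge X^{1/3}$, and we use
Lemma~\ref{lem:smooth}. The term $1/Y$ is acceptable because
$R/(MY)\le Rx^{-1/2+o(1)}$. For the last term, $Q\ge R^{1/3}$
and~\eqref{eq:hyp} show that $(R/Q)^{1/2}/P\le R^{1/3}X^{-1/6}$ is small, and
that
$$
\frac{(R/Q)^{1/2}}P\cdot\frac RM=R^{7/6}Q^{-1/2}\cdot R^{1/3}\cdot\frac KX
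\le x^{3/7+1/6-3/5+o(1)}=x^{-1/210+o(1)} .
$$

Thus $\Sigma$ is small in every case, which proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:div}}
For large $x$, some $q\in\cS$ has $E(x,q)\le x/(R\cL)$. The sum of
$\Lambda(n)$ over $n\le x$ with $n\equiv1\pmod q$ is then at least $x/(3R)$,
while proper prime powers contribute $O(x^{1/2})$. So there is a prime
$p\le x$ with $q\mid p-1$, and $p>q\ge x^\vartheta\ge p^\vartheta$. Now let
$x\to\infty$. \qed

\section{Comments}

We have taken the moduli to be distinct, since the energies
in~\cite{BMS} are those of a set. If repetitions are allowed, and the energies
count quadruples of indices, then~\eqref{eq:BMS} follows in the same way.
Either the $T$ fractions in $I_i$ all coincide, and then $T^4\le\Esf^+$, or
Lemma~\ref{lem:Pick} gives $T^4\le\Esf^++48X^2N^{-1}\Esf^+_\star$.

We have not derived Theorem~\ref{thm:BV} from Theorem~\ref{thm:energy}, for
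the following reason. In Lemma~5.6 of the arXiv version of~\cite{BMS}, the
bound~\eqref{eq:BMS} is applied to both groups of factors, and the shorter
one may have length $N=x^{2/5}<R$. This is outside the range
in~\eqref{eq:growth}. For $\alpha\le2$ the large sieve constant obtained in
this way is $QR^{1/4+o(1)}N^{3/4}$, whereas a sequence with one non-zero term
shows that the true constant is at least $QR^{1-o(1)}$. That step therefore
appears to need a further argument. Our proof uses only orthogonality for the
shorter group, and it confirms the statement of~\cite[Theorem~1.6]{BMS}.

Finally, Lemma~\ref{lem:smooth} uses nothing about $\cS\subseteq[R,2R]$ except
its cardinality. For $\alpha\ne2$, the shape of the moduli enters only through
Lemma~\ref{lem:frac}, so the proof applies to any set of the same size which
satisfies the conclusion of that lemma.

\begin{thebibliography}{99}

\bibitem{Baier} S. Baier, `On the large sieve with sparse sets of moduli',
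\emph{J. Ramanujan Math. Soc.} \textbf{21} (2006), 279--295.

\bibitem{BCLZ} S. Baier, C. C. Corrigan, S. B. Lynch and L. Zhao, `Lower and
upper bounds for the large sieve with polynomial moduli', Preprint, 2026,
arXiv:2611.38704.

\bibitem{BaLy} S. Baier and S. B. Lynch, `Large sieve inequalities with power
moduli and Waring's problem', arXiv:2303.07613.

\bibitem{BaZha} S. Baier and L. Zhao, `Bombieri--Vinogradov type theorems for
sparse sets of moduli', \emph{Acta Arith.} \textbf{125} (2006), 187--201.

\bibitem{Bak1} R. C. Baker, `Primes in arithmetic progressions to spaced
moduli', \emph{Acta Arith.} \textbf{153} (2012), 133--159.

\bibitem{Bak2} R. C. Baker, `Primes in arithmetic progressions to spaced
moduli. II', \emph{Quart. J. Math.} \textbf{65} (2014), 597--625.

\bibitem{Bak3} R. C. Baker, `Primes in arithmetic progressions to spaced
moduli. III', \emph{Acta Arith.} \textbf{179} (2017), 125--132.

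\bibitem{BMS} R. C. Baker, M. Munsch and I. E. Shparlinski, `Additive energy
and a large sieve inequality for sparse sequences', \emph{Mathematika}
\textbf{68} (2022), 362--399; arXiv:2103.12659.

\bibitem{CGOS} J. Cilleruelo, M. Z. Garaev, A. Ostafe and I. E. Shparlinski,
`On the concentration of points of polynomial maps and applications',
\emph{Math. Z.} \textbf{272} (2012), 825--837.

\bibitem{Dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed.,
Springer, New York, 2000.

\bibitem{Gal} P. X. Gallagher, `The large sieve', \emph{Mathematika}
\textbf{14} (1967), 14--20.

\bibitem{GrKol} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of
exponential sums}, Cambridge Univ. Press, 1991.

\bibitem{HB} D. R. Heath-Brown, `Prime numbers in short intervals and a
generalized Vaughan identity', \emph{Canad. J. Math.} \textbf{34} (1982),
1365--1377.

\bibitem{Kerr} B. Kerr, `On the distribution of fractions with power
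denominator', arXiv:1901.01687.

\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann
zeta-function}, 2nd ed., Oxford Univ. Press, 1986.

\bibitem{Zhao} L. Zhao, `Large sieve inequality with characters to square
moduli', \emph{Acta Arith.} \textbf{112} (2004), 297--308.

\end{thebibliography}

\end{document}
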